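\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rto}{\dashrightarrow}

\newlist{conditions}{enumerate}{1}
\setlist[conditions]{label=\normalfont(\alph*)}
\newlist{iconditions}{enumerate}{1}
\setlist[iconditions]{label=\normalfont(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}

\title{Rational approximation of holomorphic maps\\ into locally amenable manifolds}
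\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bochnak and Kucharz proved that a holomorphic map from a compact holomorphically convex subset of an affine manifold into a homogeneous space of a linear algebraic group is a uniform limit of regular maps as soon as it is homotopic to one. We prove this for every nonsingular target that admits, Zariski locally, a morphism with retract rational generic fiber to a homogeneous or an algebraically elliptic manifold. The source may be singular, the compact set need only be rationally convex, and one can interpolate along a subvariety. Among the targets that are complete, or stably birational to a homogeneous or an algebraically elliptic manifold, the theorem holds exactly for those having a dominating rational spray at each point. We also show that approximation with unrestricted interpolation characterizes retract rationality.
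\end{abstract}

\section{Introduction}\label{sec:1}

All algebraic varieties below are complex, reduced and separated, and their morphisms are called \emph{regular maps}. An \emph{algebraic manifold} is a nonsingular irreducible variety. Topological terms refer to the Euclidean topology unless the Zariski topology is named. An algebraic manifold $W$ is \emph{homogeneous} if some linear algebraic group acts on it transitively. It is \emph{algebraically elliptic} \cite{Gr} if there are an algebraic vector bundle $E\to W$ and a regular map $E\to W$ whose restriction to each fiber $E_w$ sends $0$ to $w$ and is a submersion at $0$.

Let $K$ be a compact subset of an affine variety $X$. It is \emph{rationally convex} if every point of $X\setminus K$ is a zero of a regular function on $X$ without zeros on $K$. Holomorphically convex sets have this property. By a \emph{holomorphic} (resp.\ \emph{regular}) map $K\to Y$ we mean the germ along $K$ of a holomorphic (resp.\ regular) map defined on an open (resp.\ a Zariski open) neighborhood of $K$. Approximation is always uniform on $K$. Given a Zariski closed set $Z\subseteq X$, two such maps \emph{agree on $Z$} if they coincide on $Z\cap U$ for some neighborhood $U$ of $K$. They are \emph{homotopic relative to $Z$} if, on some such $U$, they are joined by a homotopy of continuous maps that is stationary on $Z\cap U$. When $Z$ is empty and $Y$ is a manifold, this just says that the two maps are homotopic on $K$, because $Y$ is an absolute neighborhood retract.

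We say that a regular map of algebraic manifolds $\pi\colon Y\to W$ is \emph{retract rational} if there exist a nonempty Zariski open set $Y^\circ\subseteq Y$, a regular map $j\colon Y^\circ\to\C^l$, and a rational map $r\colon W\times\C^l\rto Y$, regular along $(\pi,j)(Y^\circ)$, such that
\begin{equation}\label{eq:rr}
\pi(r(w,v))=w \quad\text{and}\quad r(\pi(y),j(y))=y \ \text{ for all } y\in Y^\circ .
\end{equation}
In other words, $\pi$ is dominant and its generic fiber is retract rational over the function field of $W$. Nothing is required of the special fibers, and $\pi$ need not be proper or surjective. Birational morphisms and morphisms with rational generic fiber are examples. When $W$ is a point, we recover the usual notion of a retract rational manifold $Y$. Let us call an algebraic manifold \emph{admissible} if it has a retract rational map to a manifold that is homogeneous or algebraically elliptic.

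Our main result reads as follows.

\begin{theorem}\label{th:main}
Let $X$ be an affine variety, $K$ a compact rationally convex subset of $X$, and $Z$ a Zariski closed subset of $X$, possibly empty. Let $Y$ be an algebraic manifold covered by admissible Zariski open subsets. For a holomorphic map $f\colon K\to Y$, the following are equivalent:
\begin{conditions}
\item $f$ can be approximated by regular maps $K\to Y$ that agree with $f$ on $Z$.
\item $f$ is homotopic relative to $Z$ to a regular map $K\to Y$.
\end{conditions}
\end{theorem}

The theorem of Bochnak and Kucharz \cite[Theorem~1.1]{BK} is the case in which $X$ is nonsingular, $K$ is holomorphically convex, $Z$ is empty, and $Y$ itself is homogeneous. (A disconnected target is treated one component at a time.)

We say that an algebraic manifold $Y$ has the \emph{rational approximation property} if (a) and (b) are equivalent for all $X$, $K$, $Z$, $f$ as above.

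\begin{corollary}\label{cor:bir}
Every algebraic manifold that admits a birational morphism to a homogeneous or an algebraically elliptic manifold has the rational approximation property.
\end{corollary}

The next theorem identifies the exact condition on the target. A \emph{dominating cascade at a point} $y_0\in Y$ is a rational map $s\colon Y\times\C^n\rto Y$, regular at $(y_0,0)$, such that $s(y,0)=y$ for $y$ near $y_0$ and $s(y_0,\cdot)$ is a submersion at $0$. We call $Y$ \emph{locally amenable} if it has a dominating cascade at each of its points. If one map $s$ serves for all points, then $Y$ is \emph{amenable} in the sense of \cite{BK}. Homogeneous manifolds are amenable \cite[Proposition~2.10]{BK}, and algebraically elliptic manifolds are clearly locally amenable.

\begin{theorem}\label{th:char}
An algebraic manifold with the rational approximation property is locally amenable. Conversely, a locally amenable algebraic manifold $Y$ has the rational approximation property in each of the following cases:
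\begin{iconditions}
\item $Y$ is stably birational to a homogeneous or an algebraically elliptic manifold or, more generally, $Y\times\C^N$ contains a nonempty admissible Zariski open set for some $N\geq0$.
\item $Y$ is complete.
\end{iconditions}
\end{theorem}

In Theorem~\ref{th:main}(b) the values prescribed on $Z$ are already those of a regular map on $K$. We can also determine the targets for which arbitrary regular data, jets included, can be prescribed. For a closed subscheme $Z\subseteq X$, restrictions to $Z$ are understood as maps of complex spaces, and $f|_Z$ is called regular if it coincides near $K\cap Z$ with a morphism defined on a Zariski open neighborhood of $K\cap Z$ in $Z$.

\begin{theorem}\label{th:interp}
For an algebraic manifold $Y$, the following are equivalent:
\begin{conditions}
\item $Y$ is retract rational.
\item Let $X$ be an affine variety, $K\subseteq X$ a compact rationally convex set, and $Z\subseteq X$ a closed subscheme. If a holomorphic map $f\colon K\to Y$ is homotopic to a regular map and $f|_Z$ is regular, then $f$ can be approximated by regular maps $g\colon K\to Y$ with $g|_Z=f|_Z$ near $K\cap Z$.
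\end{conditions}
\end{theorem}

The three theorems are proved at the end of Section~\ref{sec:3}. Case (i) of Theorem~\ref{th:char} uses a theorem from the recent preprint \cite{ADGWX} of An, Du, Guo, Wang and Xie, quoted as (O4) in Section~\ref{sec:2}. Theorems~\ref{th:main} and~\ref{th:interp} and the rest of Theorem~\ref{th:char} are independent of that preprint.

Let us compare these statements with earlier work. Suppose that $Y$ is Zariski open in an algebraically elliptic manifold, $X$ is nonsingular, $K$ is holomorphically convex, and $Z$ is empty. Then Theorem~\ref{th:main} follows from Forstneri\v c's algebraic approximation theorem \cite[Theorem~6.15.1]{Fo} and the Oka principle. This covers retract rational $Y$, because complete retract rational manifolds are algebraically elliptic by the work of Banecki \cite{Ba2} and Kaliman \cite{Ka}. For a general amenable $Y$, approximation is obtained in \cite[Theorem~2.9]{BK} under the assumption that $f$ is homotopic to a regular map \emph{through holomorphic maps}. Kusakabe and Miyazaki \cite{KM} approximate by meromorphic maps on Stein spaces, with parameters and interpolation, and on sets more general than holomorphically convex ones. Their targets are algebraically elliptic projective manifolds. They also treat projective manifolds with a rational spray, again assuming a homotopy of holomorphic maps, which must avoid the exceptional set of the spray. For $\dim X=1$, rationally connected targets are treated by Du, Guo and Xie \cite{DGX}. Theorems~\ref{th:char} and~\ref{th:interp} have counterparts in real algebraic geometry, due respectively to Banecki and Kucharz and to Banecki; see \cite[Theorems~1.1 and~1.3]{Ba1}. A related characterization of algebraic ellipticity was given by L\'arusson and Truong \cite{LT}.

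Two difficulties have to be overcome. First, our targets need not be Oka manifolds, and may even be Kobayashi hyperbolic, so the Oka principle does not supply holomorphic homotopies in $Y$. Nor are cascades known to exist along the boundary of a compactification. We enlarge $Y$ to a \emph{nonseparated} scheme and construct the homotopy in an affine bundle over it (Theorem~\ref{th:glue}). Second, cascades must be produced on the degenerate fibers of a retract rational map. This is done by a relative version of the method of Banecki \cite{Ba2} (Theorem~\ref{th:up}).

\begin{example}\label{ex:1}
(i) Nonsingular projective cubic hypersurfaces of dimension at least $2$ are algebraically elliptic \cite{KZ}. So are very general quartic double solids \cite{DKZ}, which by \cite{Vo} have no decomposition of the diagonal and hence are not retract rational. Some homogeneous manifolds $\SL_n(\C)/\Gamma$, with $\Gamma$ finite, are not retract rational either \cite{Sa}. Corollary~\ref{cor:bir} applies to every manifold obtained from one of these by a sequence of blow-ups with nonsingular centers and removals of subvarieties. In general it is not known whether algebraic ellipticity survives even one blow-up; see \cite[Section~4]{Za}.

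(ii) Theorem~\ref{th:main} applies to the total space of any Zariski locally trivial bundle with homogeneous fiber over a retract rational manifold. It also applies to any algebraic manifold that has a retract rational map to such a total space.

(iii) If $Y$ is birational to a complete algebraically elliptic manifold, then the birational map is regular outside a set $A\subseteq Y$ of codimension at least $2$. Hence $Y\setminus A$ has the rational approximation property.
\end{example}

Locally amenable manifolds are unirational. The largest conceivable class of targets is therefore the one in the following question, which we do not settle.

\begin{problem}
Does every unirational algebraic manifold have the rational approximation property?
\end{problem}

The property passes to Zariski open subsets. By Theorem~\ref{th:char}(ii), the problem is thus equivalent to the purely algebraic question whether all complete unirational manifolds are locally amenable. This is a weak form of Gromov's question whether they are algebraically elliptic \cite[3.5.E$''$]{Gr}. Note also that Bogomolov, Karzhemanov and Kuyumzhiyan \cite[Conjecture~1.4]{BKK} conjecture that every unirational variety is stably birational to a flexible, hence algebraically elliptic, manifold. If so, condition (i) in Theorem~\ref{th:char} holds for every locally amenable manifold.

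\section{Maps into locally amenable manifolds}\label{sec:2}

A complex manifold is \emph{Oka} if holomorphic maps into it from compact convex subsets of $\C^n$, for all $n$, can be approximated by entire maps. We use the following facts.
\begin{enumerate}[label=(O\arabic*)]
\item Let $U$ be a reduced Stein space and $Z\subseteq U$ a closed analytic set. If two holomorphic maps from $U$ into an Oka manifold are homotopic relative to $Z$, then they are homotopic relative to $Z$ through holomorphic maps \cite[Theorem~5.4.4]{Fo}.
\item The total space of a holomorphic fiber bundle with fiber $\C^k$ over an Oka manifold is Oka \cite[Theorem~5.6.5]{Fo}.
\item A complex manifold covered by Zariski open Oka subsets is Oka \cite[Theorem~1.4]{Ku}.
\item A connected complex manifold is Oka if the complement of some proper closed analytic subset is Oka \cite[Theorem~1.9]{ADGWX}.
\end{enumerate}

We write $\OO(X)$ for the ring of regular functions on $X$, and $\OO_{X,x}$ for the algebraic local ring at $x$. Let $L$ be a compact holomorphically convex subset of an affine variety $X$. Then $L$ has a basis of Stein neighborhoods, and the Oka--Weil theorem holds in the following form.
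\begin{enumerate}[label=(OW)]
\item Let $I\subseteq\OO(X)$ be an ideal. Every section near $L$ of the analytic ideal sheaf generated by $I$ can be approximated on $L$ by elements of $I$.
\end{enumerate}
Indeed, by Cartan's theorem B such a section is a combination of generators of $I$ with coefficients holomorphic near $L$, and one approximates the coefficients. If $I$ is the ideal of a Zariski closed set $Z$, then (OW) applies to all holomorphic functions vanishing on $Z$.

We begin with four lemmas that adapt standard tools to our needs.

\begin{lemma}\label{lem:shrink}
Let $K$ be a compact rationally convex subset of an affine variety $X$. Let $U$ be an open neighborhood and $X_0$ a Zariski open neighborhood of $K$. Then there exist an affine Zariski open set $X'\subseteq X_0$, a compact holomorphically convex subset $L$ of $X'$, and a Stein open set $U'$ such that $K\subseteq L\subseteq U'\subseteq U\cap X'$.
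\end{lemma}

\begin{proof}
We may assume that $U\subseteq X_0$ and that $X$ is closed in $\C^n$. Let $D$ be a closed ball containing $K$. By compactness, there are $p_1,\dots,p_k\in\OO(X)$ with $|p_i|\geq1$ on $K$ such that the sets $\{|p_i|<1\}$ cover $(X\cap D)\setminus U$. The set
\[
L=\{x\in X\cap D: |p_i(x)|\geq 1 \text{ for all } i\}
\]
satisfies $K\subseteq L\subseteq U$ and is holomorphically convex in the affine variety $X_1=X\setminus\{p_1\cdots p_k=0\}$. Apply (OW) to the constant function $1$ near $L$ and the ideal of $X_1\setminus X_0$. We obtain $a\in\OO(X_1)$ vanishing on $X_1\setminus X_0$ and nowhere on $L$. Take $X'=X_1\setminus\{a=0\}$, and let $U'$ be a small Stein neighborhood of $L$.
\end{proof}

By an \emph{affine bundle} we mean a torsor under an algebraic vector bundle. Zariski locally it is a product with an affine space, so its total space is locally amenable whenever the base is. The next lemma is the Jouanolou--Thomason device \cite[Section~4]{We}. We recall the proof, since it matters here that the base need not be separated.

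\begin{lemma}\label{lem:J}
Let $Y$ be a smooth irreducible scheme of finite type over $\C$, covered by nonempty affine open sets $U_1,\dots,U_k$ with affine pairwise intersections. Then there is an affine bundle $p\colon J\to Y$ such that $J$ is an affine algebraic manifold.
\end{lemma}

\begin{proof}
Since $U_i\cap U_j$ is affine, its complement in $U_j$ is empty or of pure codimension one. Hence $Y\setminus U_i$ is the zero set of a section $\sigma_i$ of a line bundle $L_i$. The homomorphism $\bigoplus L_i^{-1}\to\OO_Y$, $(\xi_i)\mapsto\sum\sigma_i\xi_i$, is surjective. Let $J$ be the preimage of the section $1$; it is a torsor under the kernel. The regular functions $\varphi_i=\sigma_i\xi_i$ on $J$ have sum $1$, and $\{\varphi_i\ne0\}$ is a principal open subset of the affine scheme $p^{-1}(U_i)$. Thus $J$ is affine by \cite[Chapter~II, Exercise~2.17]{Ha}.
\end{proof}

\begin{lemma}\label{lem:lift}
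Let $p\colon J\to Y$ be an affine bundle over an algebraic manifold, and let $Z$ be a closed complex subspace, possibly empty, of a Stein space $U$.
\begin{iconditions}
\item Every morphism from an affine scheme into $Y$ lifts to $J$.
\item If $f\colon U\to Y$ is holomorphic, then every holomorphic lift of $f|_Z$ extends to a holomorphic lift of $f$.
\item If continuous maps $g_0,g_1\colon U\to J$ coincide on $Z$ and $p\circ g_0$, $p\circ g_1$ are homotopic relative to $Z$, then so are $g_0$, $g_1$.
\end{iconditions}
\end{lemma}

\begin{proof}
Lifts are sections of the pulled back torsor, which in (iii) lives over $U\times[0,1]$. A section exists by the vanishing of $H^1$ in cases (i) and (ii), and by a partition of unity in case (iii). It identifies the torsor with a vector bundle. In (ii) we extend the given section from $Z$ by Cartan's theorem B. In (iii) we extend the section given by $g_0,g_1$ on the closed set $(U\times\{0,1\})\cup(Z\times[0,1])$ by Tietze's theorem.
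\end{proof}

The following rescaling goes back to Gromov's localization lemma \cite[3.5.B]{Gr}. Versions for rational sprays appear in \cite{Ba1,KM}.

\begin{lemma}\label{lem:scale}
Let $f\colon X\to Y$ be a regular map of algebraic manifolds, with $X$ affine. Let $\Psi\colon X\times\C^n\rto Y$ be a rational map, regular at a point $(x_1,0)$, with $\Psi(x,0)=f(x)$ for $x$ near $x_1$. Then there is a nonzero $a\in\OO(X)$ such that
\[
\Psi_a(x,v)=\Psi(x,a(x)v)
\]
is regular along $X\times\{0\}$ and equals $f$ there. If $Y$ is affine, one can take $a(x_1)\neq0$.
\end{lemma}

\begin{proof}
Suppose first that $Y$ is closed in $\C^N$. Write $\Psi=f+P/Q$, where $Q$ and the components of $P$ belong to $\OO(X)[v]$ and $Q(x_1,0)\ne0$. Then $P(x,0)=0$. With $a(x)=Q(x,0)$ we have $P(x,av)=aP'(x,v)$ and $Q(x,av)=aQ'(x,v)$, where $P'(x,0)=0$ and $Q'(x,0)=1$. Hence $\Psi_a=f+P'/Q'$ is regular along $X\times\{0\}$. Its values lie in $Y$ because $Y$ is closed.

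In general, cover $X$ by finitely many nonempty principal open sets $X_i$ that $f$ maps into affine open subsets of $Y$. The first case, with $x_1$ replaced by a general point of $X_i$, gives nonzero functions $a_i\in\OO(X_i)$. Any nonzero $a\in\OO(X)$ that is divisible by $a_i$ in $\OO(X_i)$ for all $i$ will do.
\end{proof}

Next we add interpolation to \cite[Theorem~2.9]{BK}.

\begin{lemma}\label{lem:runge}
Let $J$ be a locally amenable affine manifold, $L$ a compact holomorphically convex subset of an affine variety $X$, and $Z\subseteq X$ a Zariski closed set. Let $F_t\colon U\to J$, $t\in[0,1]$, be a homotopy of holomorphic maps on a neighborhood $U$ of $L$, stationary on $Z\cap U$, such that $F_0$ is regular. Then $F_1$ can be approximated by regular maps $L\to J$ that agree with $F_1$ on $Z$.
\end{lemma}

\begin{proof}
Domination is a Zariski open condition. So Lemma~\ref{lem:scale} gives cascades $s_1,\dots,s_k$, each regular along $J\times\{0\}$, such that at every point of $J$ one of them is dominating. Their composite
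\[
s(y,v_1,\dots,v_k)=s_k(\dots s_2(s_1(y,v_1),v_2)\dots,v_k)
\]
is a cascade $J\times\C^n\rto J$ that is dominating at all points. As $J$ is affine, the kernel of the induced surjection $J\times\C^n\to TJ$ has a complementary subbundle $E$. The map $(y,v)\mapsto(y,s(y,v))$ sends a neighborhood of the zero section of $E$ biholomorphically onto an open neighborhood $\Omega$ of the diagonal in $J\times J$. Inverting it, we get a holomorphic map $\tau\colon\Omega\to\C^n$ such that $s$ is regular at $(y,\tau(y,y'))$ and
\[
s(y,\tau(y,y'))=y',\qquad \tau(y,y)=0 .
\]

Choose $0=t_0<\dots<t_m=1$ with $(F_{t_{i-1}},F_{t_i})(L)\subseteq\Omega$ for all $i$. We prove the assertion for $F_{t_i}$ by induction, the case $i=0$ being trivial. Let $g\colon L\to J$ be a regular map that agrees with $F_{t_{i-1}}$ on $Z$ and is so close to it that $(g,F_{t_i})(L)\subseteq\Omega$. Then $\eta=\tau(g,F_{t_i})$ is holomorphic near $L$ and vanishes on $Z$. By (OW), $\eta$ can be approximated by regular maps $\gamma\colon X\to\C^n$ vanishing on $Z$. The maps $s(g,\gamma)$ are then regular on $L$, agree with $g$ on $Z$, and approximate $s(g,\eta)=F_{t_i}$.
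\end{proof}

\begin{corollary}\label{cor:convex}
Every holomorphic map from a compact convex set $K\subseteq\C^n$ into a locally amenable manifold $Y$ can be approximated by regular maps $K\to Y$.
\end{corollary}

\begin{proof}
On a convex neighborhood of $K$, lift the map to the affine manifold $J$ of Lemma~\ref{lem:J}. Contracting that neighborhood linearly joins the lift to a constant through holomorphic maps. Now apply Lemma~\ref{lem:runge} and project to $Y$.
\end{proof}

\begin{definition}
An algebraic manifold is \emph{enlargeable} if it is isomorphic to a Zariski open subset of an algebraic manifold that is both locally amenable and Oka.
\end{definition}

\begin{theorem}\label{th:glue}
An algebraic manifold $Y$ has the rational approximation property in each of the following cases:
\begin{iconditions}
\item $Y$ is covered by enlargeable Zariski open subsets.
\item $Y$ is locally amenable and contains a nonempty enlargeable Zariski open subset.
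\end{iconditions}
\end{theorem}

Although (ii) includes (i), we keep both because (i) does not require (O4).

\begin{proof}
Choose a cover of $Y$ by nonempty affine open sets $V_1,\dots,V_k$ and open embeddings $V_i\subseteq W_i$ into locally amenable manifolds. In case (i) we take all $W_i$ to be Oka. In case (ii) we take $W_1$ to be Oka and $W_i=V_i$ for $i>1$. For $i\ne j$, glue $W_i$ to $W_j$ along $V_i\cap V_j$. The result is a smooth irreducible scheme $Y^+$ of finite type, usually not separated, in which $Y$ and all $W_i$ are open.

Let $A\subseteq W_i$ and $A'\subseteq W_j$ be affine open sets. If $i=j$, then $A\cap A'$ is affine because $W_i$ is separated. For the same reason $A\cap V_i$ and $A'\cap V_j$ are affine. If $i\neq j$, then
\[
A\cap A'=(A\cap V_i)\cap(A'\cap V_j)
\]
is an intersection of affine open subsets of the separated scheme $Y$, so it is affine too. Lemma~\ref{lem:J} therefore yields an affine bundle $p\colon J\to Y^+$, where $J$ is an affine algebraic manifold. The Zariski open sets $p^{-1}(W_i)$ cover $J$ and are locally amenable, so $J$ is locally amenable. By (O2), $p^{-1}(W_i)$ is Oka whenever $W_i$ is. Hence $J$ is Oka, by (O3) in case (i) and by (O4) in case (ii).

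Now let $X$, $K$, $Z$, $f$ be as in Theorem~\ref{th:main}, and assume that $f$ is homotopic relative to $Z$ to a regular map $f_0$. By Lemma~\ref{lem:shrink}, we may assume that $f_0$ is regular on all of $X$, that $K$ is holomorphically convex, and that $f$ and the homotopy are defined on a Stein neighborhood $U$ of $K$. Apply Lemma~\ref{lem:lift} to $p^{-1}(Y)\to Y$. It gives a regular lift $g_0\colon X\to p^{-1}(Y)$ of $f_0$ and a holomorphic lift $g_1\colon U\to p^{-1}(Y)$ of $f$ such that $g_0|_U$ and $g_1$ are homotopic relative to $Z\cap U$. By (O1), they are joined by a homotopy of holomorphic maps $U\to J$, stationary on $Z\cap U$. (This homotopy may leave $p^{-1}(Y)$.)

By Lemma~\ref{lem:runge}, $g_1$ can be approximated by regular maps $g\colon K\to J$ that agree with $g_1$ on $Z$. Once $g$ is close enough to $g_1$, it sends $K$, and hence a Zariski open neighborhood of $K$, into $p^{-1}(Y)$. The maps $p\circ g$ show that $f$ satisfies condition (a).

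Conversely, (a) implies (b) for any $Y$. Embed $Y$ smoothly in a Euclidean space, and retract onto $Y$ the linear homotopy between $f$ and a close approximation.
\end{proof}

\section{Retract rational maps}\label{sec:3}

It is immediate from \eqref{eq:rr} that being retract rational depends only on the birational class of a dominant map, and is preserved under products with an identity map. It is also preserved under composition. Indeed, given data $(j_1,r_1)$ for $\pi_1\colon Y\to W_1$ and $(j_2,r_2)$ for $\pi_2\colon W_1\to W_2$, take $j=(j_1,j_2\circ\pi_1)$ and $r(w,v_1,v_2)=r_1(r_2(w,v_2),v_1)$.

We aim to show that admissible manifolds are, after stabilization, locally enlargeable. The first step is a presentation lemma of the kind used by Lindel \cite{Li}.

\begin{lemma}\label{lem:present}
Let $\beta\colon M\to B$ be a regular submersion of algebraic manifolds with fibers of dimension $d$. Let $x_0\in M$, and let $q\in A'=\OO_{M,x_0}$ vanish at $x_0$, but not identically on the germ at $x_0$ of the fiber of $\beta$. Then there is a regular germ $u\colon(M,x_0)\to(\C^d,0)$ such that $(\beta,u)$ is \'etale at $x_0$ and the subring $A=\OO_{B\times\C^d,(\beta(x_0),0)}$ of $A'$ contains an element $a$ with
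\[
aA'=qA',\qquad A'=A+a^2A'.
\]
\end{lemma}

\begin{proof}
Note that $d\geq1$. Choose $u_1,\dots,u_d\in A'$ that vanish at $x_0$ and restrict to local coordinates on the fiber. After a linear change of the $u_i$, the function $q$ does not vanish identically on the $u_d$-axis of the fiber. Let $(R,\mm)$ be the local ring of $B\times\C^{d-1}$ at $(\beta(x_0),0)$. The map $(\beta,u_1,\dots,u_{d-1})$ makes $A'/qA'$ an $R$-algebra, and
\[
A'/(qA'+\mm A')=\C[u_d]/(u_d^e)\quad\text{for some } e\geq1.
\]
By Zariski's main theorem, $A'/qA'=T_\nn$ for some finite $R$-algebra $T$ and some maximal ideal $\nn$ of $T$. The Artinian ring $T/\mm T$ is a product of local rings, the factor at $\nn$ being $\C[u_d]/(u_d^e)$. Pick $t\in T$ whose image is $u_d$ in this factor and $1$ in all the others.

Put $T'=R[t]\subseteq T$ and $\nn'=\nn\cap T'$. By the choice of $t$, the only prime of $T$ over $\nn'$ is $\nn$. Hence $T_\nn$ is finite over $T'_{\nn'}$. Since $T_\nn/\nn'T_\nn=\C$, Nakayama's lemma gives $T'_{\nn'}=T_\nn$. Lift the image of $t$ in $T_\nn$ to an element $u_d'\in u_d+\mm A'$, and set $u=(u_1,\dots,u_{d-1},u_d')$. Then $(\beta,u)$ is \'etale at $x_0$ and $A\to A'/qA'$ is surjective.

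Let $I$ be the kernel of this surjection. The rings $A$ and $A'$ have the same completion, and the isomorphism $A/I\cong A'/qA'$ shows that $I$ and $q$ generate the same ideal in it. By faithful flatness, $IA'=qA'$. As $A'$ is local, some $a\in I$ generates $qA'$. Finally, $A'=A+aA'=A+a(A+aA')=A+a^2A'$.
\end{proof}

The next lemma removes a denominator by a substitution. For $B$ a point, this is the idea behind Banecki's theorem \cite{Ba2}.

\begin{lemma}\label{lem:factor}
Let $\beta\colon M\to B$ be a regular submersion of algebraic manifolds, with $B$ affine, and let $\iota\colon M\to\C^N$ be regular. Let $F=P/Q$ be a rational map from $B\times\C^N$ into a closed subvariety $V\subseteq\C^e$, where $P$ and $Q$ are regular on $B\times\C^N$. Assume that $q=Q(\beta,\iota)$ does not vanish identically on the germ of the fiber of $\beta$ at a point $x_0$, and that $g=P(\beta,\iota)/q$ is regular at $x_0$. Then, near $x_0$,
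\[
g=G(\beta,k),
\]
where $k\colon M\rto\C^{N'}$ is regular at $x_0$ and $G\colon B\times\C^{N'}\rto V$ is regular at $(\beta,k)(x_0)$.
\end{lemma}

\begin{proof}
If $q(x_0)\ne0$, take $k=\iota$ and $G=F$. Otherwise let $u$, $A$, $A'$, $a$ be as in Lemma~\ref{lem:present}, and write $\iota=\zeta+a^2w$ with $\zeta\in A^N$ and $w\in(A')^N$. Denote by $b$ the variable in $B$. Modulo $a^2A'$ we have $Q(b,\zeta)\equiv q$ and $P(b,\zeta)\equiv qg$. Recall that $qA'=aA'$ and $a(x_0)=0$, and that $aA'\cap A=aA$ by faithful flatness. It follows that $Q(b,\zeta)=a\varepsilon$ for a unit $\varepsilon$ of $A$, and that the components of $P(b,\zeta)$ lie in $aA$.

With a new variable $z\in\C^N$, set
\[
\psi(b,u,z)=\zeta(b,u)+a(b,u)^2z,\qquad G=\frac{P(b,\psi)}{Q(b,\psi)},\qquad k=(u,w).
\]
Then $Q(b,\psi)\in a(\varepsilon+aA[z])$, and the components of $P(b,\psi)$ lie in $aA[z]$. Cancelling $a$, we see that $G$ is regular at $(\beta,k)(x_0)$. Its values lie in $V$ on the dense set where $Q(b,\psi)\neq0$, and hence wherever it is regular. Since $\psi(\beta,k)=\iota$, we get $q\,G(\beta,k)=P(\beta,\iota)=qg$, which proves the lemma.
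\end{proof}

\begin{theorem}\label{th:up}
If $\pi\colon Y\to W$ is retract rational and $W$ is locally amenable, then $Y$ is locally amenable.
\end{theorem}

\begin{proof}
Let $Y^\circ$, $j$, $r$ be as in \eqref{eq:rr}. Fix $y_0\in Y$, an affine open neighborhood $B$ of $y_0$, embedded as a closed subset of $\C^e$, and a dominating cascade $\sigma\colon W\times\C^m\rto W$ at $\pi(y_0)$. Consider the equation
\[
\sigma(\pi(b),t)=\pi(y),\qquad (b,t,y)\in B\times\C^m\times B .
\]
Since $\sigma$ is dominating, in a Zariski open neighborhood of $x_0=(y_0,0,y_0)$ this equation defines an algebraic manifold $M$ on which $(b,t,y)\mapsto(b,y)$ is a submersion. Put $\beta(b,t,y)=b$ and $g(b,t,y)=y$. Shrinking $M$, we may assume that $M_0=\beta^{-1}(y_0)$ is irreducible. The restriction $g|_{M_0}\colon M_0\to B$ is a submersion.

Write $j=j'/j''$, where $j'\colon B\to\C^l$ is regular and $0\neq j''\in\OO(B)$. Define
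\[
\iota(b,t,y)=(t,j'(y),j''(y)),\qquad F(b,t,v',v'')=r\bigl(\sigma(\pi(b),t),v'/v''\bigr).
\]
As $g|_{M_0}$ is open, there is $x_1\in M_0$ with $g(x_1)\in Y^\circ$ and $j''(g(x_1))\ne0$. By \eqref{eq:rr}, $F$ is regular at $(\beta,\iota)(x_1)$, and $F(\beta,\iota)=g$ near $x_1$. We can thus view $F$ as a rational map into $B\subseteq\C^e$ and write $F=P/Q$ with $Q(\beta,\iota)(x_1)\neq0$. Since $M_0$ is irreducible, Lemma~\ref{lem:factor} applies at $x_0$ and gives $g=G(\beta,k)$.

On $M_0$ this identity reads $g=G(y_0,k)$, so $G(y_0,\cdot)$ is a submersion at $k(x_0)$. The point $(b,0,b)$ lies in $M$ for $b$ near $y_0$, and
\[
s(b,v)=G\bigl(b,k(b,0,b)+v\bigr)
\]
satisfies $s(b,0)=g(b,0,b)=b$. Hence $s$ is a dominating cascade at $y_0$.
\end{proof}

We turn to the Oka property. An algebraic manifold $W$ has the \emph{algebraic convex approximation property} (aCAP) if every holomorphic map from a compact convex subset of $\C^n$ into $W$, for all $n$, can be approximated by regular maps $\C^n\to W$. Such manifolds are Oka. Algebraically elliptic manifolds have aCAP \cite[Corollary~6.15.2]{Fo}, and the complement in $\C^n$ of an algebraic set of codimension at least $2$ is algebraically elliptic \cite[Proposition~6.4.1]{Fo}. Consequently:
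\begin{enumerate}[label=(A)]
\item If an algebraic set $S\subseteq\C^n$ of codimension at least $2$ is disjoint from a compact convex set $K$, then the identity can be approximated on $K$ by polynomial maps $\C^n\to\C^n\setminus S$.
\end{enumerate}
For a blow-up with nonsingular center, case (ii) of the next result is due to Kusakabe; see \cite[Section~4.2]{Za}.

\begin{proposition}\label{prop:cap}
Let $\pi\colon Y\to W$ be a proper regular map of algebraic manifolds. Then $Y$ has aCAP in each of the following cases:
\begin{iconditions}
\item $W$ is a point and $Y$ is locally amenable.
\item $W$ has aCAP and $\pi$ is retract rational.
\end{iconditions}
\end{proposition}

\begin{proof}
Let $K\subseteq\C^n$ be nonempty, compact and convex, and let $f\colon K\to Y$ be holomorphic. It suffices to approximate $f$ by regular maps $g\colon K\to Y$ such that $\pi\circ g$ extends to a regular map $\C^n\to W$. Indeed, by the valuative criterion of properness, such a $g$ is regular outside an algebraic set of codimension at least $2$ disjoint from $K$, and we can compose it with a map provided by (A). Thus case (i) follows from Corollary~\ref{cor:convex}. In case (ii), let $Y^\circ$, $j$, $r$ be as in \eqref{eq:rr}.

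\emph{Step 1.} The map $f$ is the restriction to $v=0$ of a holomorphic map $F(x,v)$, defined near $K\times\{0\}$ in $\C^n\times\C^{\dim Y}$, whose derivative in $v$ is invertible. To see this, let $p\colon J\to Y$ be as in Lemma~\ref{lem:J}, with $J$ closed in $\C^e$. Let $\rho$ be a holomorphic retraction of a neighborhood of $J$ onto $J$, and let $\tilde f$ be a lift of $f$. Take $p(\rho(\tilde f(x)+v))$ and restrict $v$ to a holomorphic subbundle complementary to the kernel of the derivative at $v=0$. That subbundle is trivial over a convex neighborhood of $K$. Replacing $f$ by $F(\cdot,v)$ for a suitable small $v$, we may assume that $f(K)$ meets $Y^\circ$. This condition persists under small perturbations.

Apply the same construction to $\pi\circ f$. Since $W$ has aCAP, the resulting map can be approximated on a compact convex neighborhood of $K\times\{0\}$ by a regular map $G\colon\C^N\to W$, where $N=n+\dim W$. If the approximation is close enough, the inverse function theorem gives a holomorphic map $h\colon K\to\C^N$ such that
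\[
G\circ h=\pi\circ f
\]
and $G$ is a submersion along $h(K)$.

The pairs $(z,y)\in\C^N\times Y$ such that $G(z)=\pi(y)$ and $G$ is a submersion at $z$ form a nonsingular variety, whose projection to $Y$ is a submersion. Let $M$ be its component containing $(h,f)(K)$. The points with $y\in Y^\circ$ are dense in $M$, and the maps
\[
(z,y)\mapsto(z,j(y)),\qquad (z,v)\mapsto\bigl(z,r(G(z),v)\bigr)
\]
show that $M$ is a retract rational manifold. By Theorem~\ref{th:up}, applied to the map from $M$ to a point, $M$ is locally amenable. By Corollary~\ref{cor:convex}, we may therefore assume that $h$ and $f$ are both regular on $K$.

\emph{Step 2.} Write $h=H/c$, where $H$ is a polynomial map and $c$ is a polynomial without zeros on $K$. Consider the rational map
\[
\Psi(x,z)=r\bigl(G(h(x)+z),\,j(f(x))\bigr).
\]
For general $x$, it is regular at $(x,0)$ and takes the value $f(x)$ there. Apply Lemma~\ref{lem:scale} on an affine Zariski open neighborhood of $K$ on which $f$ is regular (Lemma~\ref{lem:shrink}), and clear denominators. We obtain a nonzero polynomial $a$ such that $\Psi_a$ is regular along $K\times\{0\}$ and equals $f$ there. The irreducible factors of $a$ that divide $c$ have no zeros on $K$ and can be dropped. So we may assume that $a$ and $c$ are coprime. By \eqref{eq:rr},
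\[
\pi(\Psi_a(x,z))=G(h(x)+a(x)z)\quad\text{near } K\times\{0\}.
\]

By (A), there is a polynomial map $\theta\colon\C^n\to\C^n\setminus\{a=c=0\}$ close to the identity on $K$. The Nullstellensatz gives polynomials $\lambda,\mu$ with $\lambda\,(c\circ\theta)+\mu\,(a\circ\theta)=1$, whence
\[
h\circ\theta=\lambda\,(H\circ\theta)+(a\circ\theta)\,\mu\,(h\circ\theta).
\]
Choose a polynomial map $\gamma$ such that $\delta=\gamma-\mu\,(h\circ\theta)$ is small on $K$. Then $g=\Psi_a(\theta,\delta)$ is regular on $K$ and close to $f$. Moreover,
\[
\pi\circ g=G\bigl(h\circ\theta+(a\circ\theta)\,\delta\bigr)=G\bigl(\lambda\,(H\circ\theta)+(a\circ\theta)\,\gamma\bigr)
\]
is regular on $\C^n$, as required.
\end{proof}

\begin{proposition}\label{prop:adm}
If $V$ is admissible, then for all large $n$ the manifold $V\times\SL_n(\C)$ is covered by enlargeable Zariski open subsets.
\end{proposition}

\begin{proof}
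Put $S=\SL_n(\C)$, and let $V\to W$ be retract rational, with $W$ homogeneous or algebraically elliptic. We first claim that $W\times S$ is covered by Zariski open sets having retract rational maps to an algebraically elliptic manifold $W'$. If $W$ is algebraically elliptic, the projection onto $W'=W$ will do, since $S$ is a rational variety.

Otherwise write $W=G/H$ with $G$ connected, and take $n$ so large that $G$ embeds in $S$. Let $R$ be the radical of $G$. Embed $H$ diagonally in $G\times S$ and in $(G/R)\times S$, and consider the projections
\[
W\longleftarrow (G\times S)/H\longrightarrow W'=\bigl((G/R)\times S\bigr)/H .
\]
The left one is a principal $S$-bundle and the right one is a principal $R$-bundle. Principal bundles under $\SL_n(\C)$ or under a connected solvable linear group are Zariski locally trivial \cite{Se}. Hence $W\times S$ is covered by open sets isomorphic to open subsets of $(G\times S)/H$. The right projection is retract rational, because $R$ is a rational variety. Finally, $W'$ is homogeneous for a semisimple group, whose Lie algebra has a basis $\xi_1,\dots,\xi_m$ of nilpotent elements. The regular map $(w,t)\mapsto\exp(t_1\xi_1)\cdots\exp(t_m\xi_m)\cdot w$ shows that $W'$ is algebraically elliptic. This proves the claim.

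Composing with $V\times S\to W\times S$, we cover $V\times S$ by affine open sets $V'$ having retract rational maps $V'\to W'$. Embed $V'$ as a closed subset of $\C^e$, take the closure of the graph in $\PP^e\times W'$, and resolve its singularities without changing $V'$. This realizes $V'$ as a Zariski open subset of an algebraic manifold with a proper retract rational map to $W'$. That manifold is locally amenable by Theorem~\ref{th:up} and Oka by Proposition~\ref{prop:cap}(ii).
\end{proof}

One more lemma is needed for Theorem~\ref{th:interp}. It is a complex counterpart of Banecki's gluing of strong dominating sprays \cite[Section~3]{Ba1}.

\begin{lemma}\label{lem:R}
Let $J\subseteq\C^N$ be a closed retract rational algebraic submanifold, and let $\Delta$ be the diagonal of $J\times J$. There is a rational map $\Phi\colon J\times\C^N\rto J$, regular along $\Delta$, such that $\Phi(y,y')=y'$ at all points of $J\times J$ where $\Phi$ is regular.
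\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:factor} with $B$ a point and $g$ the identity of $J$. Near any given point of $J$, the identity factors as $G\circ k$. Extending $k$ to $\C^N$, we get a rational retraction $\C^N\rto J$ regular at that point; this is Banecki's theorem \cite{Ba2}. So there are rational retractions $r_i(v)=v+P_i(v)/q_i(v)$, $1\leq i\leq n$, where the polynomial maps $P_i$ vanish on $J$ and the polynomials $q_i$ have no common zero on $J$. Multiplying numerators and denominators by polynomials and discarding some indices, we arrange that $\sum q_i=1$ on $J$ and that no $q_i$ vanishes identically on $J$.

For $y\in J$, $w\in\C^N$, $\lambda\in\C$, write
\[
P_i(y+\lambda w)=\lambda\tilde P_i(y,w,\lambda),\qquad q_i(y+q_i(y)w)=q_i(y)e_i(y,w),
\]
where $\tilde P_i$ and $e_i$ are polynomial, $\tilde P_i(y,0,\lambda)=0$, and $e_i(y,0)=1$. Then
\begin{equation}\label{eq:m}
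s_i(y,w)=r_i(y+q_i(y)w)=y+q_i(y)w+\frac{\tilde P_i(y,w,q_i(y))}{e_i(y,w)}
\end{equation}
is a rational map into $J$, regular along $J\times\{0\}$, with $s_i(y,0)=y$.

Let $A$ be the localization of $\OO(J\times J)$ at the functions equal to $1$ on $\Delta$, and let $I\subseteq A$ be the ideal of $\Delta$. The ring $A$ is a domain, and $1+I$ consists of units. We say that a vector lies in an ideal if all its components do. Denote by $y,y'$ the two projections $J\times J\to J$, and put $\theta_i=\sum_{k>i}q_k(y')$, so that $\theta_0=1$ and $\theta_n=0$. Starting with $y_0=y$, we construct vectors $w_i$ in $I$ such that the maps $y_i=s_i(y_{i-1},w_i)$ satisfy
\[
y'-y_i\in\theta_iI .
\]
This relation holds for $i=0$. Suppose that $y'-y_{i-1}=\theta_{i-1}w$ with $w$ in $I$. If $\theta_{i-1}=0$, take $w_i=0$. Otherwise set $\varphi=q_i(y_{i-1})$. Then $\varphi=q_i(y')+\theta_{i-1}\varepsilon$ with $\varepsilon\in I$, and so
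\[
\varphi+\theta_i=\theta_{i-1}(1+\varepsilon)\ne0.
\]
With $w_i=w/(1+\varepsilon)$ we have $y_{i-1}+(\varphi+\theta_i)w_i=y'$. Since $P_i(y')=0$, the polynomial $\lambda\mapsto\tilde P_i(y_{i-1},w_i,\lambda)$ vanishes at $\varphi+\theta_i$. Its coefficients lie in $I$, so its value at $\varphi$ lies in $\theta_iI$. By \eqref{eq:m}, $y_i$ is congruent modulo $\theta_iI$ to $y_{i-1}+\varphi w_i=y'-\theta_iw_i$. This completes the induction, and shows that $y_n=y'$.

Extend each $w_i$ to a rational map on $J\times\C^N$ that is regular along $\Delta$. The extensions vanish on $\Delta$, so $\Phi=s_n(\dots s_2(s_1(y,w_1),w_2)\dots,w_n)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Finitely many admissible open sets cover $Y$. By Proposition~\ref{prop:adm} and Theorem~\ref{th:glue}(i), the manifold $Y\times\SL_n(\C)$ has the rational approximation property for large $n$. This property passes from a product to each factor: apply it to a map whose other component is constant, and project.
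\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
Assume that $Y$ has the rational approximation property, and let $y_0\in Y$. Embed an affine open neighborhood $V$ of $y_0$ as a closed subset of $\C^e$. Let $\rho$ be a holomorphic retraction onto $V$, defined near $y_0$, and let $D\subseteq\C^e$ be a small closed ball centered at $0$. Set
\[
X=V\times\C^e,\quad Z=V\times\{0\},\quad K=\{y_0\}\times D,\quad f(y,v)=\rho(y+v).
\]
The maps $\rho(y+tv)$, $0\leq t\leq1$, form a homotopy relative to $Z$ from the projection onto $V$ to $f$. Hence $f$ can be approximated by regular maps $s\colon K\to Y$ with $s(y,0)=y$ for $y$ near $y_0$. By the Cauchy estimates, $s(y_0,\cdot)$ is a submersion at $0$ if $s$ is close enough to $f$. Thus $Y$ is locally amenable.

Conversely, let $Y$ be locally amenable. In case (i), the manifold $Y\times\C^N\times\SL_n(\C)$ is locally amenable, and for large $n$ it contains a nonempty enlargeable Zariski open set by Proposition~\ref{prop:adm}. By Theorem~\ref{th:glue}(ii) it has the rational approximation property, and therefore so does $Y$. In case (ii), $Y$ is Oka by Proposition~\ref{prop:cap}(i), so Theorem~\ref{th:glue}(i) applies.
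\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:interp}]
Assume (b). Embed a nonempty affine open set $V\subseteq Y$ as a closed subset of $X=\C^e$. Let $Z=V$, let $K$ be a point of $V$, and let $f$ be a local holomorphic retraction onto $V$. Then (b) provides a rational map $\C^e\rto Y$ that is the identity on a nonempty Zariski open subset of $V$. Hence $Y$ is retract rational.

Assume (a), and let $X$, $K$, $Z$, $f$ be as in (b). By Lemma~\ref{lem:shrink}, we may assume that $K$ is holomorphically convex and that, on a Stein neighborhood $U$ of $K$, the map $f$ is homotopic to the restriction of a regular map $X\to Y$ and coincides on $Z\cap U$ with a morphism $\varphi\colon Z\to Y$. Let $p\colon J\to Y$ be as in Lemma~\ref{lem:J}, with $J$ closed in $\C^N$. The manifold $J$ is retract rational. By Lemma~\ref{lem:lift}, we can lift $\varphi$ to a morphism $\tilde\varphi\colon Z\to J$, and then lift $f$ to a holomorphic map $\tilde f\colon U\to J$ equal to $\tilde\varphi$ on $Z\cap U$. By the same lemma, $\tilde f$ is homotopic to a regular map.

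By Theorem~\ref{th:main}, $\tilde f$ can be approximated by regular maps $g\colon K\to J$. Extend $\tilde\varphi$ to a regular map $h_0\colon X\to\C^N$ and apply (OW) to $\tilde f-h_0$. This shows that $\tilde f$ can also be approximated by regular maps $h\colon X\to\C^N$ with $h|_Z=\tilde\varphi$. Let $\Phi$ be as in Lemma~\ref{lem:R}. For $g$ and $h$ close to $\tilde f$, the map $\Phi(g,h)\colon K\to J$ is regular and close to $\Phi(\tilde f,\tilde f)=\tilde f$. Since $(g,h)|_Z$ factors through $J\times J$, we have $\Phi(g,h)|_Z=\tilde\varphi$ near $K\cap Z$. The maps $p\circ\Phi(g,h)$ are the required approximations of $f$.
\end{proof}

\end{document}
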